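\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{Remark}{\par\medskip\noindent\textbf{Remark.}\slshape}{\par\medskip}

\def\ot{\otimes}
\def\De{\Delta}
\def\de{\delta}
\def\pa{\partial}
\def\Gm{\mathbb G_m}
\def\Ga{\mathbb G_a}
\def\GD{\mathbb G_D}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\bP{\mathbf P}
\def\hH{\widehat H}
\def\fg{\mathfrak g}
\def\ff{\mathfrak f}
\def\fd{\mathfrak d}
\def\fn{\mathfrak n}
\def\fs{\mathfrak s}
\def\fm{\mathfrak m}
\def\Hom{\operatorname{Hom}}
\def\Mor{\operatorname{Mor}}
\def\Map{\operatorname{Map}}
\def\Reg{\operatorname{Reg}}
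\def\Tot{\operatorname{Tot}}
\def\Ext{\operatorname{Ext}}
\def\Opext{\operatorname{Opext}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}

\title{The Kac sequence for arbitrary abelian extensions of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\tolerance=1500

\begin{abstract}
We construct a Kac sequence that classifies all extensions of a cocommutative Hopf algebra by a commutative one. The ground field is arbitrary, and no finiteness, cleftness or flatness is assumed. We also determine which classes in the second matched pair cohomology group of Grunenfelder and Mastnak come from Hopf algebra extensions, and we characterize the Hopf algebras for which matched pair cohomology and Singer cohomology always agree in a given range. Their conjecture that the two theories can differ follows. The first difference can occur in any degree greater than one.
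\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The subject of this paper is the classification of abelian extensions of Hopf algebras, that is, of exact sequences $k\to A\to E\to B\to k$ with $A$ commutative and $B$ cocommutative.

Such extensions are a basic source of Hopf algebras that are neither commutative nor cocommutative. A cleft extension makes $(B,A)$ an abelian Singer pair, and the cleft extensions belonging to a given pair form a cohomology group $\Opext(B,A)\cong H^2(B,A)$ [Si, Hof]. The main tool for computing this group is the exact sequence found by G.I. Kac for finite groups [Kac]. A. Masuoka obtained a version for finite dimensional Lie algebras [Ma1]; see also [Ma2, Ma3]. There are variants for locally compact groups [BSV] and for non-cocommutative matched pairs [Sch, BC], and there are recent computations for extensions by finite dimensional $A$ [GaM1, GaM2].

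For every matched pair $(T,N)$ of cocommutative Hopf algebras, L. Grunenfelder and M. Mastnak [GM, Theorem 5.1] constructed a long exact sequence
$$\cdots\to H^n(N\bowtie T,k)\to H^n(N,k)\oplus H^n(T,k)\to\cH^n(T,N,k)\to\cdots$$
linking Sweedler cohomology to a cohomology $\cH^*$ of the pair. If $T$ is finite dimensional, then $\cH^*(T,N,k)\cong H^*(N,T^*)$, so that the sequence computes a group of extensions. They conjectured that the corresponding statement for the finite dual $T^\circ$ of an infinite dimensional $T$ can fail [GM, Section 4.2]. Their sequence for a Singer pair [GM, Theorem 5.3] likewise has a term that is identified as the cohomology of a Hopf algebra only for finite dimensional $A$. In infinite dimension there is a further difficulty. Extensions as familiar as $\cO(PGL_n)\to\cO(SL_n)\to k[\mathbb Z/n]$ are not cleft, and so do not belong to $\Opext$ at all.

Here we remove these restrictions. We show that every abelian extension determines a Singer pair, and that all the extensions belonging to a given pair form an abelian group $\Ext(B,A)$. The pair amounts to a group functor $\Gamma$ factorized into $G=\Spec A$ and the formal group of $B$. Writing $\hH^*$ for cohomology with coefficients in line bundles, we obtain a long exact sequence
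$$\begin{array}{l}
\cdots\to\hH^2(\Gamma)\to H^2(B,k)\oplus\hH^2(G)\to\Ext(B,A)\\[2pt]
\qquad\to\hH^3(\Gamma)\to H^3(B,k)\oplus\hH^3(G)\to\cdots
\end{array}$$
for every abelian Singer pair over every field (Theorem \ref{main}). For finite dimensional $A$ it is the sequence of [GM]. Exactness comes from the Eilenberg--Zilber theorem, as it does there. The new part is the identification of the relative term with the group of all extensions.

We then find what replaces the hypothesis $\dim T<\infty$. The group $\Ext(N,T^\circ)$ always embeds in $\cH^2(T,N,k)$, and its image consists of the classes for which certain crossed products have enough finite dimensional modules (Theorem \ref{two}). In higher degrees we give a necessary and sufficient condition on $T$ (Theorem \ref{good}). For a finite dimensional Lie algebra $\fg$ over an algebraically closed field of characteristic zero and $T=U\fg$, the maps $H^i(N,T^\circ)\to\cH^i(T,N,k)$ are bijective for all $N$ and all $i\le n$ if and only if $H^i(\fg,k)=0$ for $2\le i\le n$ (Theorem \ref{lie}). In particular the conjecture is true.

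Section 1 translates Singer pairs into group functors, and Section 2 sets up their cohomology. Extensions are described by line bundles in Section 3. The Kac sequence follows in Section 4, and the comparison with matched pair cohomology in Section 5. In Section 6 we compute in classical terms when $B$ is a group algebra or an enveloping algebra. We do not give such formulas for general $B$, and non-abelian pairs are not considered.

Throughout, $k$ is a field and $R$ is a variable commutative $k$-algebra. Functors are defined on the algebras $R$ of cardinality at most a fixed, sufficiently large cardinal. We write $V_R=V\ot R$, $V^n=V^{\ot n}$, $\De(c)=c_1\ot c_2$, and $\Reg(C,R)$ for the group of convolution invertible maps $C\to R$. The letter $D$ always denotes a finite dimensional cocommutative coalgebra.

\section{Singer pairs and group functors}

\subsection{Singer pairs as factorized groups}

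For a cocommutative coalgebra $C$, let $X_C(R)$ be the set of group-like elements of the $R$-coalgebra $C_R$. Then $X_D=\Spec D^*$, with universal point $x_D\in D\ot D^*$, and $X_C$ is the directed union of the $X_D$ with $D\subseteq C$. Hence
$$X_{C\ot C'}=X_C\times X_{C'},\qquad \Mor(\Spec R\times X_C,\Gm)=\Reg(C,R).$$

A matched pair $(F,G)$ of group functors consists of a left action ${}^gx$ of $G$ on $F$ and a right action $g^x$ of $F$ on $G$ such that
\begin{equation}\label{mp}
{}^g(xy)={}^gx\cdot{}^{g^x}y,\qquad (gh)^x=g^{{}^hx}\cdot h^x .
\end{equation}
Equivalently, $F$ and $G$ are subgroups of a group functor $\Gamma=F\bowtie G$ for which multiplication $F\times G\to\Gamma$ is bijective. The actions are given by $gx={}^gx\,g^x$.

Let $B$ be a cocommutative and $A$ a commutative Hopf algebra, and put $F=X_B$ and $G=\Spec A$. An abelian Singer pair structure consists of a $B$-module algebra structure $b(a)$ on $A$ and an $A$-comodule coalgebra structure $\rho(b)=b_B\ot b_A$ on $B$ with
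$$\rho(bb')=b_{1B}b'_B\ot b_{1A}\,b_2(b'_A),\qquad \De(b(a))=b_{1B}(a_1)\ot b_{1A}\,b_2(a_2).$$
If we set ${}^gx=(1\ot g)\rho(x)$ and $g^x(a)=g(x(a))$, these conditions become \eqref{mp}. By Yoneda's lemma, Singer pair structures on $(B,A)$ correspond bijectively to matched pair structures on $(F,G)$. Similarly, an abelian matched pair $(T,N)$ of Hopf algebras is a matched pair $(X_N,X_T)$, with $\Gamma=X_{N\bowtie T}$.

\subsection{Line bundles and comodules}

A line bundle $\cL$ on a functor $X$ assigns to each $\xi\in X(R)$ an invertible $R$-module $\cL(\xi)$, compatibly with base change.

Let $A$ be a commutative algebra, $G=\Spec A$, and $\cL$ a line bundle on $G\times X_C$. For $x\in X_C(R)$ let $L_x$ be the invertible $A_R$-module $\cL(h,x)$, where $h\in G(A_R)$ is the tautological point. Thus $\cL(g,x)=R\ot_gL_x$. Write $L_D=L_{x_D}$ and form the directed union
$$E(\cL)=\bigcup_{D\subseteq C}L_D\ot_{D^*}D .$$
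This is an $A$-module with an $A$-linear right $C$-coaction $\varrho$. For a $C_R$-comodule $W$, call $W[x]=\{w\mid\varrho(w)=w\ot x\}$ the $x$-part of $W$.

\begin{Lemma}\label{E}
Let $E=E(\cL)$.
\begin{enumerate}
\item $(M\ot_AE)[x]=M\ot_{A_R}L_x$ for every $A_R$-module $M$. In particular, $L_x=E_R[x]$ and $L_D=\Hom^C(D,E)$.
\item Restriction identifies linear maps $E\to V$ with families of $R$-linear maps $L_x\to V_R$ that are natural in $(R,x)$. The same holds for multilinear maps.
\item If $\cL$ is trivial on $G\times X_{C_0}$, where $C_0$ is the coradical, then $\cL$ is trivial. In particular, $\cL$ is trivial if $\dim A<\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $x\in X_D(R)$. We have
$$M\ot_A(L_D\ot_{D^*}D)=L_D\ot_{A\ot D^*}(M\ot D).$$
Since $L_D$ is flat over $A\ot D^*$, tensoring with it commutes with taking $x$-parts. The $x$-part of $M\ot D$ is $M$, with $D^*$ acting through $x$. Now take the union over $D$.

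(2) We have $\Hom(L_D\ot_{D^*}D,V)=\Hom_{D^*}(L_D,V\ot D^*)$, and a natural family is the same as a compatible family at the points $x_D$. For multilinear maps use $E(\cL)\ot E(\cL')=E(\cL\boxtimes\cL')$.

(3) For a finite dimensional $D$-comodule $W$, flatness gives $\Hom^C(W,E)=L_D\ot_{D^*}W^*$. This is exact in $W$, so $E$ is an injective comodule. By (1), sections of $\cL$ are colinear maps $C\to E$. A generating section over $C_0$ therefore extends to $C$. The extension generates each $L_D$ modulo a nilpotent ideal, hence generates it. If $\dim A<\infty$, then $G\times X_{C_0}$ is a disjoint union of spectra of artinian rings, on which line bundles are trivial.
\end{proof}

\section{Cohomology of a matched pair of group functors}

\subsection{The double complex}

Let $\Gamma=F\bowtie G$, and let $M=(M^0\to M^1)$ be a complex of functors in abelian groups on which $\Gamma$ acts. We allow $M^1=0$. The cohomology $H^*(\Gamma,M)$ is that of the total complex of $\Mor_\Gamma(\Gamma^{\bullet+1},M)$. Put
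$$K^{p,q}=\Mor_\Gamma\big((\Gamma/G)^{p+1}\times(\Gamma/F)^{q+1},M\big).$$
The faces omit one coordinate, and give commuting differentials $\pa_F$ and $\pa_G$. Let $K_0\subseteq K$ be the part with $p,q\ge1$, and define
$$\cH^n(F,G;M)=H^{n+1}(\Tot K_0).$$
Passing to normalized cochains in either direction does not change these groups.

Each $\Gamma$-orbit contains exactly one point of the form
$$(G,\,gx_1G,\ldots,gx_1\cdots x_pG;\ F,\,g_1F,\ldots,g_1\cdots g_qF),\qquad g=g_1\cdots g_q,$$
with $x_i\in F$ and $g_i\in G$. Hence $K^{p,q}=\Mor(G^q\times F^p,M)$. For instance, for trivial action and $p=q=1$,
$$\begin{array}{l}
\pa_Ff(g,x,y)=f(g^x,y)-f(g,xy)+f(g,x),\\[2pt]
\pa_Gf(g,h,x)=f(h,x)-f(gh,x)+f(g,{}^hx).
\end{array}$$
For $M=\Gm$ these are, up to signs, the standard complexes $\Reg(B^p,A^q)$ and $\Reg(T^q\ot N^p,k)$ of [GM, Sections 1.4 and 2.4]. Thus
$$\cH^n(X_B,\Spec A;\Gm)=H^n(B,A),\qquad \cH^n(X_N,X_T;\Gm)=\cH^n(T,N,k).$$

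The next proposition is the argument of [GM, Theorem 5.1], written for functors.

\begin{Proposition}\label{kac}
Suppose that $\Gamma$ acts trivially on $M$ and that $M^0(k)\to M^1(k)$ is surjective. Then there is a long exact sequence, natural in $M$,
$$\begin{array}{l}
0\to H^1(\Gamma,M)\to H^1(F,M)\oplus H^1(G,M)\to\cH^1(F,G;M)\to H^2(\Gamma,M)\\[2pt]
\quad\to H^2(F,M)\oplus H^2(G,M)\to\cH^2(F,G;M)\to H^3(\Gamma,M)\to\cdots
\end{array}$$
in which the maps leaving $H^n(\Gamma,M)$ are the restrictions. For $M^1=0$ and an arbitrary action the same holds, with $H^1(F,M)\oplus H^1(G,M)$ replaced by $(Z^1(F,M)\oplus Z^1(G,M))/M(k)$.
\end{Proposition}

\begin{proof}
The map $\Gamma\to\Gamma/G\times\Gamma/F$ is an equivariant bijection, so the diagonal of $K$ is $\Mor_\Gamma(\Gamma^{\bullet+1},M)$. By the Eilenberg--Zilber theorem, the Alexander--Whitney map
\begin{equation}\label{aw}
(f_{p,q})\mapsto\Big((\gamma_0,\ldots,\gamma_n)\mapsto\sum_{p+q=n}f_{p,q}(\gamma_0G,\ldots,\gamma_pG;\gamma_pF,\ldots,\gamma_nF)\Big)
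\end{equation}
induces an isomorphism $H^*(\Tot K)\cong H^*(\Gamma,M)$.

The edges $q=0$ and $p=0$ of $K$ are the standard complexes of $F$ and $G$. So $K/K_0$ consists of these two complexes, glued along $K^{0,0}=M(k)$. If the action is trivial, this corner is a direct summand, and by hypothesis it has no cohomology in positive degrees. If $M^1=0$, the gluing affects positive degree cohomology only in degree one, where it gives the stated quotient. Now take the cohomology sequence of $0\to K_0\to K\to K/K_0\to0$. On normalized cochains, \eqref{aw} followed by restriction to $F$ or to $G$ is the projection to the corresponding edge.
\end{proof}

Formula \eqref{aw} describes the maps $\cH^{n-1}\to H^n(\Gamma,M)$ in all degrees. The remaining maps send a pair of cocycles $(a,b)$ to $(\pm\pa_Ga,\pm\pa_Fb)$.

\begin{Remark}
Coefficients in a commutative module algebra $A'$, as in [GM, Theorem 5.1], correspond to $M(R)=(A'_R)^\times$. The modification in degree one is not made there, but it is needed. For $\Gamma=\mathbb Z/2\times\mathbb Z/2$ and $A'=k^\Gamma$, the groups $F$, $G$ and $\Gamma$ have no cohomology in positive degrees, whereas $\cH^1\cong M/(M^F+M^G)\cong k^\times$.
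\end{Remark}

\subsection{Line bundles as coefficients}

Following [De, 1.4], we represent line bundles by a complex of length two. Embed $\Gm$ in an injective abelian Zariski sheaf $P^0$, let $P^1$ be the quotient sheaf, and put $\bP=(P^0\stackrel d\to P^1)$. For any functor $X$, the inverse image in $P^0$ of $c\in\Mor(X,P^1)$ is a $\Gm$-torsor, that is, a line bundle $\cL_c$ on $X$. Every line bundle is isomorphic to some $\cL_c$, because $P^0$ is injective. Isomorphisms $\cL_c\to\cL_{c'}$ correspond to the $u\in\Mor(X,P^0)$ with $du=c'-c$. These correspondences respect pullback and take sums to tensor products. In particular, $\Mor(X,\bP)$ has cohomology $\Mor(X,\Gm)$ in degree $0$ and $\Pic X$ in degree $1$.

We let all groups act trivially on $\bP$, and define
$$\hH^n(\Gamma)=H^n(\Gamma,\bP),\qquad \hH^n(B,A)=\cH^n(X_B,\Spec A;\bP).$$
These groups do not depend on $P^0$, since a map between two choices that extends the identity of $\Gm$ is a quasi-isomorphism on every $X$.

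\begin{Definition}
Let $G$ act on $X$. A multiplicative bundle on $G\times X$ is a line bundle $\cL$ with natural isomorphisms
$$\de\colon\cL(gh,x)\to\cL(g,{}^hx)\ot\cL(h,x)$$
such that $(\de\ot1)\de=(1\ot\de)\de$. For a matched pair $(F,G)$, a bimultiplicative bundle is a multiplicative bundle on $G\times F$ with natural isomorphisms
$$m\colon\cL(g,x)\ot\cL(g^x,y)\to\cL(g,xy)$$
such that $m(m\ot1)=m(1\ot m)$ and, with $\tau$ the switch,
\begin{equation}\label{int}
\de m=(m\ot m)(1\ot\tau\ot1)(\de\ot\de)\quad\text{on }\cL(gh,x)\ot\cL((gh)^x,y).
\end{equation}
\end{Definition}

Condition \eqref{int} says that $m$ is an isomorphism of multiplicative bundles on $G\times F^2$, where ${}^g(x,y)=({}^gx,{}^{g^x}y)$. For trivial actions the notion is modelled on the biextensions of Mumford and Grothendieck [Gro].

\begin{Lemma}\label{bim}
$\cH^2(F,G;\bP)$ is the group of isomorphism classes of bimultiplicative bundles under tensor product. The automorphism group of each of them is $\cH^1(F,G;\bP)$.
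\end{Lemma}

\begin{proof}
After an adjustment of signs, a cocycle of degree three in $\Tot K_0$ consists of maps $c\colon G\times F\to P^1$, $a\colon G\times F^2\to P^0$ and $b\colon G^2\times F\to P^0$ with
$$da=\pa_Fc,\quad db=\pa_Gc,\quad\pa_Fa=0,\quad\pa_Gb=0,\quad\pa_Ga=\pa_Fb .$$
The first two equations say that $a$ and $b$ define isomorphisms $m$ and $\de^{-1}$ for $\cL_c$. The last three are associativity, coassociativity and \eqref{int}. A cochain of degree two is a map $u\colon G\times F\to P^0$, and its coboundary is $(du,\pa_Fu,\pa_Gu)$. This is the difference of two cocycles precisely when $u$ defines an isomorphism between the corresponding bimultiplicative bundles. There are no cochains of degree one.
\end{proof}

\section{Extensions and line bundles}

In this section $B$ is a cocommutative and $A$ a commutative Hopf algebra, $F=X_B$ and $G=\Spec A$. An \emph{extension} of $B$ by $A$ (compare [AD]) is a Hopf algebra $E$ containing $A$ as a Hopf subalgebra, with a surjective Hopf algebra map $\pi\colon E\to B$, such that
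$$\ker\pi=A^+E,\qquad A=\{e\in E\mid\varrho(e)=e\ot1\},\quad\text{where }\varrho=(1\ot\pi)\De .$$
Isomorphisms of extensions induce the identity on $A$ and $B$. An extension is \emph{cleft} if there is a convolution invertible colinear map $B\to E$. The Galois map
\begin{equation}\label{can}
E\ot_AE\to E\ot B,\qquad e\ot f\mapsto ef_1\ot\pi(f_2),
\end{equation}
is always bijective, with inverse $e\ot\pi(f)\mapsto eS(f_1)\ot f_2$.

\subsection{Faithful flatness}

A Hopf algebra need not be flat even over a finite dimensional Hopf subalgebra [Sk]. For extensions of $B$ no flatness hypothesis is required. The filtration argument below goes back to Radford [Ra].

\begin{Lemma}\label{ff}
Every extension $E$ is faithfully flat as a right $A$-module.
\end{Lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Then $B$ is the direct sum of its irreducible components $B^{(x)}$, indexed by the group-like elements $x$. The subspaces $E^{(x)}=\varrho^{-1}(E\ot B^{(x)})$ grade the algebra $E$. As $1\ot x$ lies in the image of \eqref{can}, we have $1\in E^{(x^{-1})}E^{(x)}$. So the grading is strong, and each $E^{(x)}$ is a projective right $E^{(1)}$-module. It suffices to show that $E^{(1)}$ is a free right $A$-module.

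For a right $E$-comodule $V$, the $B$-coinvariants are the elements whose coaction lies in $V\ot A$. They form an $A$-comodule. Put $W_0=A$, and let $W_{n+1}/W_n$ be the $B$-coinvariants of $E/W_n$. By induction, each $W_n$ is a right coideal and a right $A$-submodule, and $W_{n+1}/W_n$ is a Hopf module over $A$. It is therefore free. The $W_n$ form the socle series of $E^{(1)}$ as a comodule over the connected coalgebra $B^{(1)}$, so their union is $E^{(1)}$.
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{class}
Every extension $E$ of $B$ by $A$ determines an abelian Singer pair structure on $(B,A)$ and a bimultiplicative bundle $\cL$ on $G\times F$, with $E\cong E(\cL)$. For each Singer pair, this is an equivalence from the groupoid of extensions that determine it to the groupoid of bimultiplicative bundles. The extension is cleft if and only if $\cL$ is trivial as a line bundle.
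\end{Theorem}

\begin{proof}
\emph{Step 1: the line bundle of an extension} (compare [Ul]). For $x\in F(R)$ put $L_x=E_R[x]$. This is an $A_R$-bimodule, $L_1=A_R$, and $L_xL_y\subseteq L_{xy}$. Taking $x$-parts in \eqref{can} and using flatness, we see that multiplication $E\ot_AL_x\to E_R$ is bijective. Consider the natural maps
$$L_x\ot_{A_R}L_y\to L_{xy},\qquad L_x\ot_RR'\to L_{x'},\qquad L_{x_D}\ot_{D^*}D\to\varrho^{-1}(E\ot D),$$
where $x'$ is the image of $x$ under a map $R\to R'$. After applying $E\ot_A-$, they are identified with the identity maps of $E_R$, $E_{R'}$ and $E\ot D$. By Lemma \ref{ff} they are bijective.

Thus $L_x$ is an invertible bimodule. As a left module it is a progenerator with commutative endomorphism ring, so it has rank one. Hence there is a unique $R$-algebra automorphism $a\mapsto x(a)$ of $A_R$ with $ea=x(a)e$ for $e\in L_x$. Since $L_xL_y=L_{xy}$, the formula $g^x(a)=g(x(a))$ defines a right action of $F$ on $G$.

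By the second bijection, $\cL(g,x)=R\ot_gL_x$ is a line bundle on $G\times F$. The third gives $E=E(\cL)$. The first gives an associative isomorphism $m$.

\emph{Step 2: the comultiplication.} For $g\in G(R)$ let $E_g=R\ot_gE_R$. This is a right $E_R$-module and a right $B_R$-comodule, and $E_g[x]=\cL(g,x)$ by Lemma \ref{E}(1). Comultiplication induces coassociative maps
$$\De_{g,h}\colon E_{gh}\to E_g\ot_RE_h ,$$
with $E_1=B_R$ and $\De_{g,1}=\varrho$. They are colinear in the last factor. So, by Lemma \ref{E}(1) again, $\De_{g,h}$ maps $\cL(gh,x)$ into $E_g\ot_R\cL(h,x)$.

For $g=1$ this is a left $B_R$-coaction on the invertible module $\cL(h,x)$. It therefore has the form $e\mapsto{}^hx\ot e$ for a unique ${}^hx\in F(R)$. The identity $(\De_{g,1}\ot1)\De_{g,h}=(1\ot\De_{1,h})\De_{g,h}$ now shows that $\De_{g,h}$ restricts to a map
$$\de\colon\cL(gh,x)\to\cL(g,{}^hx)\ot\cL(h,x).$$
For $e\in\cL(gh,x)$ and $f\in E_R$ we have
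\begin{equation}\label{mult}
\De_{g,h}(ef)=\de(e)\De(f).
\end{equation}

To see that $\de$ is bijective, it suffices to show that it is nonzero when $R$ is a field. Since $1\in L_xL_{x^{-1}}$, we have $E_{gh}=\cL(gh,x)E_R$. By \eqref{mult}, $\de=0$ would imply $\De_{g,h}=0$. But $\De_{g,h}(1)=1\ot1\neq0$, because $E_g$ and $E_h$ are nonzero and generated by $1$.

Coassociativity passes to $\de$ and gives ${}^{gh}x={}^g({}^hx)$. Clearly ${}^1x=x$. For $e\in\cL(g,x)$, the map $f\mapsto ef$ factors through $E_{g^x}$, and on $\cL(g^x,y)$ it is $m(e\ot-)$. So \eqref{mult} with $f\in A_R$ gives the second identity of \eqref{mp}. With $f\in L_y$ it gives the first identity (take $g=1$), and then \eqref{int}. We have obtained a Singer pair and a bimultiplicative bundle.

\emph{Step 3: the bialgebra of a bundle.} Conversely, let a Singer pair and a bimultiplicative bundle be given, and put $E=E(\cL)$. There are unique generators $u_g\in\cL(g,1)$ and $v_x\in\cL(1,x)$ with $m(u_g\ot u_g)=u_g$ and $\de(v_x)=v_x\ot v_x$. An idempotent automorphism is the identity, so the $u_g$ are two-sided units for $m$. Dually, the $v_x$ give two-sided counits for $\de$. Uniqueness and \eqref{int} yield
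$$\de(u_{gh})=u_g\ot u_h,\qquad m(v_x\ot v_y)=v_{xy},\qquad u_1=v_1 .$$

Make $L_x$ a bimodule by $ea=x(a)e$. At the tautological point of $G$, the map $m$ is an isomorphism $L_x\ot_{A_R}L_y\to L_{xy}$. By Lemma \ref{E}(2), these maps define an associative multiplication on $E$. Using $u$, we identify $A$ with the subalgebra $L_1$.

Let $(g,h)$ be the universal point of $G^2$ over $A\ot A\ot R$. By Lemma \ref{E}(1) we have natural maps
$$L_x\to\cL(gh,x)\stackrel\de\to\cL(g,{}^hx)\ot\cL(h,x)\subseteq E_g\ot E_h=E\ot E\ot R .$$
They define $\De\colon E\to E\ot E$, which extends the comultiplication of $A$ and satisfies $\De(ae)=\De(a)\De(e)$ for $a\in A$. Its specializations $\De_{g,h}$ restrict to $\de$. The trivialization $v$ identifies $E/A^+E$ with $B$. This gives $\pi$, and we take $\varepsilon\pi$ as counit.

By Lemma \ref{E}(2), coassociativity and multiplicativity of $\De$ can be tested on $L_x$ and on $L_x\ot_RL_y$. At the universal points of $G^3$ and $G^2$, they become the coassociativity of $\de$ and \eqref{int}. In the same way, the properties of $u$ and $v$ give the unit and counit axioms, show that $\pi$ is a bialgebra map, and give $(1\ot\pi)\De=\varrho$. The coinvariants are $E[1]=A$.

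\emph{Step 4: the antipode.} It suffices to show that $\phi(e\ot f)=ef_1\ot f_2$ is a bijection of $E\ot E$. This map is colinear in the second factor, and $E\ot E=\bigcup_D(E\ot L_D)\ot_{D^*}D$. So it is enough to show that $\phi$ is bijective on each $E\ot L_x$.

Let $R'=A_R$, let $h\in G(R')$ be the tautological point, and put $y={}^hx\in F(R')$. The map $a\ot a'\mapsto(a\ot1)\De(a')$ is an automorphism of $A\ot A$. Hence the bijectivity of $\de$ at the universal point says that
$$A\ot L_x\to L_y\ot_{R'}L_x,\qquad a\ot f\mapsto af_1\ot f_2,$$
is bijective. Multiplication $E\ot_AL_y\to E_{R'}$ is also bijective. Its inverse is $e\mapsto\sum ee_i'\ot e_i$, where $\sum e_i'e_i=1$ with $e_i'\in L_{y^{-1}}$ and $e_i\in L_y$. Therefore the composite
$$E\ot L_x=E\ot_A(A\ot L_x)\to E\ot_AL_y\ot_{R'}L_x\to E_{R'}\ot_{R'}L_x=E\ot L_x$$
is bijective. This composite is $\phi$.

\emph{Step 5: conclusion.} By Lemma \ref{E}(1) and (2), the two constructions are inverse to each other, and isomorphisms correspond. A colinear map $B\to E$ is a section of $\cL$. It is convolution invertible if and only if each of its restrictions, an element of $L_D\subseteq E\ot D^*$, is a unit. Since $L_xL_{x^{-1}}=L_{x^{-1}}L_x=A_R$, an element of $L_x$ is a unit if and only if it generates $L_x$.
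\end{proof}

When $\cL$ is trivial, $m$ and $\de$ are given by a pair of cocycles, and $E$ is the usual bicrossed product. So for cleft extensions we recover the usual Singer pair and the usual class in $H^2(B,A)$.

\section{The Kac sequence of an arbitrary abelian Singer pair}

For an abelian Singer pair $(B,A)$, let $\Ext(B,A)$ be the set of isomorphism classes of all extensions that determine it. The tensor product of bundles makes it an abelian group containing $\Opext(B,A)$. Let $\Pi$ be the double complex $\Pic(G^q\times F^p)$, $p,q\ge1$. The group $H^2(\Tot\Pi)$ consists of the classes in $\Pic(G\times F)$ that are annihilated by both $\pa_F$ and $\pa_G$.

\begin{Theorem}\label{main}
Let $(B,A)$ be an abelian Singer pair over any field. Put $G=\Spec A$ and $\Gamma=X_B\bowtie G$.
\begin{enumerate}
\item There is a long exact sequence of abelian groups
$$\begin{array}{l}
0\to\hH^1(\Gamma)\to H^1(B,k)\oplus\hH^1(G)\to\hH^1(B,A)\to\hH^2(\Gamma)\\[2pt]
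\quad\to H^2(B,k)\oplus\hH^2(G)\to\hH^2(B,A)\to\hH^3(\Gamma)\to\cdots
\end{array}$$
in which $\hH^2(B,A)\cong\Ext(B,A)$, and $\hH^1(B,A)$ is the automorphism group of any extension.
\item It receives a map from the long exact sequence
$$\cdots\to H^n(\Gamma,\Gm)\to H^n(B,k)\oplus H^n(G,\Gm)\to H^n(B,A)\to\cdots,$$
and there is an exact sequence
$$0\to\Opext(B,A)\to\Ext(B,A)\to H^2(\Tot\Pi)\to H^3(B,A).$$
\item If $\dim A<\infty$, the two long exact sequences coincide, and $\hH^n(\Gamma)$ is the Sweedler cohomology group $H^n(B\bowtie A^*,k)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Apply Proposition \ref{kac} to $\Gm\to\bP$. Its hypothesis holds because $\Pic k=0$. By Lemma \ref{E}(3), line bundles on the powers of $X_B$ are trivial, so $\hH^n(X_B)=H^n(B,k)$. The interpretation of $\hH^1(B,A)$ and $\hH^2(B,A)$ is given by Lemma \ref{bim} and Theorem \ref{class}.

The cokernel of $\Mor(X,\Gm)\to\Mor(X,\bP)$ is naturally quasi-isomorphic to $\Pic X$ placed in degree one. This gives a long exact sequence
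$$\cdots\to H^n(B,A)\to\hH^n(B,A)\to H^n(\Tot\Pi)\to H^{n+1}(B,A)\to\cdots.$$
As $H^1(\Tot\Pi)=0$, part (2) follows. If $\dim A<\infty$, then $G=X_{A^*}$, and all the Picard groups involved vanish by Lemma \ref{E}(3).
\end{proof}

\begin{Corollary}\label{cleft}
Every extension of $B$ by $A$ is cleft if $B$ is connected, or if $B$ is pointed and $\Pic A=0$.
\end{Corollary}

\begin{proof}
Use Lemma \ref{E}(3), noting that $\cL$ is trivial on $G\times1$.
\end{proof}

\section{Comparison with the cohomology of an abelian matched pair}

In this section $(T,N)$ is an abelian matched pair in which $T$ acts locally finitely on $N$. Then $(N,T^\circ)$ is an abelian Singer pair ([Ma1, Lemma 4.1], [GM, Section 4.1]). Put $F=X_N$ and $G=\Spec T^\circ$.

Evaluation defines a homomorphism $j\colon X_T\to G$ that is compatible with the matched pair structures. A homomorphism from $X_T$ to an affine group scheme $\Spec A'$ is the same as a Hopf algebra map $A'\to T^\circ$. So it factors uniquely through $j$.

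Line bundles on $X_T^q\times F^p$ are trivial. Pulling back along $j$ therefore gives maps
$$c^n\colon H^n(N,T^\circ)\to\hH^n(N,T^\circ)\to\cH^n(T,N,k).$$
The composite $c^n$ is the comparison map of [GM, Section 4.2].

By a \emph{$T$-coalgebra} we mean a locally finite cocommutative $T$-module coalgebra $C$. It is the union of its finite dimensional $T$-stable subcoalgebras, and $G$ acts on $X_C$. The powers $N^p$, with the twisted action, are examples.

\subsection{Degree two}

Let $D$ be a finite dimensional $T$-coalgebra. Then $T$ acts on $D^*$ on the right, by $s^t(x)=s(t(x))$. A multiplicative bundle on $X_T\times X_D$ is trivial as a line bundle, so its $\de^{-1}$ is multiplication by a Sweedler cocycle $\beta\in\Reg(T^2,D^*)$, which we may take to be normalized. Let $T\#_\beta D^*$ be the crossed product, with multiplication
$$(t\#s)(t'\#s')=t_1t_1'\#\beta(t_2,t_2')\,s^{t_3'}s' .$$

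\begin{Lemma}\label{desc}
\begin{enumerate}
\item For every $T$-coalgebra $C$, the functor $j^*$ between the groupoids of multiplicative bundles on $G\times X_C$ and on $X_T\times X_C$ is fully faithful.
\item The bundle on $X_T\times X_D$ defined by $\beta$ lies in the essential image of $j^*$ if and only if $T\#_\beta D^*$ has a finite dimensional module on which $D^*$ acts faithfully.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\GD(R)=(D^*_R)^\times$. Given a multiplicative bundle $\cL$ on $G\times X_D$, let $\widetilde G(R)$ be the set of pairs $(g,s)$, where $g\in G(R)$ and $s$ is a generating section of $\cL(g,-)$ on $\Spec R\times X_D$. It is a group under
$$(g,s)(h,s')=\big(gh,\ x\mapsto\de^{-1}(s({}^hx)\ot s'(x))\big).$$
Zariski locally on $G$ it is $G\times\GD$. So $\widetilde G$ is an affine group scheme. It is an extension of $G$ by $\GD$ that induces the given action on $\GD$.

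Conversely, every such extension comes from a multiplicative bundle. Indeed, by faithfully flat descent a $\GD$-torsor over $G$ is a line bundle on $G\times X_D$, and the group law defines $\de$.

The same construction over $X_T$ gives the group $\widetilde X$ of elements $t\#s$ with $t\in X_T(R)$ and $s\in\GD(R)$. A module over $T\#_\beta D^*$ is the same as a representation of $\widetilde X$ in which $\GD$ acts through a $D^*$-module structure.

(1) We may assume that $C=D$. After tensoring with an inverse bundle, we have to show that each multiplicative trivialization of $j^*\cL$ comes from a unique one of $\cL$. Such a trivialization is a homomorphism $X_T\to\widetilde G$ that lifts $j$. It factors uniquely through a homomorphism $G\to\widetilde G$. By uniqueness, this is a section of $\widetilde G\to G$, as required.

(2) Suppose that the bundle is $j^*\cL$. The group $\widetilde G$ is a fibrewise dense open subscheme of the vector bundle over $G$ defined by $L_D$. The fibrewise linear functions form a subspace $\Hom_{T^\circ}(L_D,T^\circ)$ of $\cO(\widetilde G)$ that is stable under right translation. On it $\GD$ acts through the natural $D^*$-module structure, which is faithful. Since $\dim D^*<\infty$, some finite dimensional subrepresentation is already faithful over $D^*$. Restrict it to $\widetilde X$.

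Conversely, let $V$ be such a module. Let $Q\subseteq GL(V)$ be the normalizer of the subalgebra $D^*\subseteq\operatorname{End}V$. Then $\GD$ is a closed normal subgroup of $Q$, so $Q/\GD$ is an affine group scheme. The representation $\widetilde X\to Q$ induces $X_T\to Q/\GD$, and this factors through $G$. The fibre product $G\times_{Q/\GD}Q$ is an extension of $G$ by $\GD$ whose pullback to $X_T$ is $\widetilde X$. It induces the given action on $D^*$, because it does so on $X_T$.
\end{proof}

Represent a class in $\cH^2(T,N,k)$ by a normalized pair $\alpha\in\Reg(T\ot N^2,k)$, $\beta\in\Reg(T^2\ot N,k)$. We say that the class is \emph{of finite type} if, for every finite dimensional $T$-stable subcoalgebra $D\subseteq N$, the algebra $T\#_\beta D^*$ has a finite dimensional module that is faithful over $D^*$.

\begin{Theorem}\label{two}
The map $\Ext(N,T^\circ)\to\cH^2(T,N,k)$ is injective, and its image is the set of classes of finite type.
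\end{Theorem}

\begin{proof}
By Lemma \ref{bim} and Theorem \ref{class}, this map is $j^*$ on isomorphism classes of bimultiplicative bundles. An isomorphism between two pullbacks descends to an isomorphism of multiplicative bundles on $G\times F$, by Lemma \ref{desc}(1). It respects $m$, by the same statement for $C=N^2$. This proves injectivity.

The classes in the image are of finite type by Lemma \ref{desc}(2). Conversely, let a class of finite type be given. Its multiplicative bundle descends to each $G\times X_D$. By full faithfulness, these descents glue to a multiplicative bundle on $G\times F$. The map $m$ is an isomorphism of multiplicative bundles on $X_T\times F^2$, so it descends too. It remains associative by faithfulness for $C=N^3$.

Since the image is a subgroup, the sign convention relating $\beta$ to $\de$ is immaterial.
\end{proof}

Every class is of finite type when $\dim T<\infty$. The next example proves the conjecture of [GM].

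\begin{Example}
Let $\operatorname{char}k=0$, $T=k[t,t']$ and $N=k\mathbb Z$, with trivial actions. Let $\omega$ be a Sweedler cocycle on $T$ whose crossed product is the Weyl algebra. Take $\alpha$ trivial and $\beta(-,-,n)=\omega^n$ for $n\in\mathbb Z$. The Weyl algebra has no nonzero finite dimensional module. So this class comes from no extension of $N$ by $T^\circ$, cleft or not, and $c^2$ is not surjective.
\end{Example}

\subsection{Higher degrees}

For a $T$-coalgebra $C$, consider the inclusion of standard complexes
$$\cR^q(C)=\Mor(G^q\times X_C,\Gm)\ \subseteq\ \cS^q(C)=\Mor(X_T^q\times X_C,\Gm).$$
Here $\cS(D)$ is the Sweedler complex of the module algebra $D^*$. The subcomplex $\cR(D)$ consists of the cochains which, together with their inverses, lie in $(T^\circ)^q\ot D^*$. Let $\cQ(C)$ be the cone of the inclusion.

By analogy with Serre's good groups, we call $T$ \emph{$n$-good} if $H^q(\cQ(D))=0$ for all $q\le n$ and all finite dimensional $T$-coalgebras $D$. This means that $H^q(\cR(D))\to H^q(\cS(D))$ is bijective for $q\le n$ and injective for $q=n+1$.

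\begin{Theorem}\label{good}
A cocommutative Hopf algebra $T$ is $n$-good if and only if, for every abelian matched pair $(T,N)$ with $T$ acting locally finitely, $c^i$ is bijective for $i\le n$ and injective for $i=n+1$.

Moreover, for each $D$ there is an $N$ such that $H^i(\cR(D))\to H^i(\cS(D))$ is a direct summand of $c^i$ for all $i\ge2$. For $D=k$ one can take $N=k\mathbb Z$ with trivial actions.
\end{Theorem}

\begin{proof}
Let $T$ be $n$-good. We first show that $H^q(\cQ(C))=0$ for $q\le n$ and every $T$-coalgebra $C$. Write $C$ as the union of a continuous well-ordered chain, starting at $0$, with $C_{\lambda+1}=C_\lambda+D_\lambda$. Here $D_\lambda$ is a finite dimensional $T$-stable subcoalgebra. Put $D'_\lambda=D_\lambda\cap C_\lambda$.

Units lift along $R\ot D_\lambda^*\to R\ot(D'_\lambda)^*$, so $\cQ(D_\lambda)\to\cQ(D'_\lambda)$ is surjective. Its kernel is acyclic in degrees $\le n$. The restriction $\cQ(C_{\lambda+1})\to\cQ(C_\lambda)$ is a pullback of this map, so it is surjective with the same kernel. Hence, if $z$ is a cocycle of degree $\le n$ in $\cQ(C)$, any primitive of $z$ over $C_\lambda$ extends to a primitive over $C_{\lambda+1}$. At limit ordinals $\cQ$ is the inverse limit. By transfinite induction, $z$ is a coboundary.

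Since $\cR^0=\cS^0$, the cone of the comparison map between the two complexes $K_0$ has columns quasi-isomorphic to $\cQ(N^p)$, $p\ge1$. So it is acyclic in total degrees $\le n+1$. This is the assertion about the $c^i$.

For the converse, let $N=\cO(\GD)$. This is a commutative and cocommutative Hopf algebra containing $D$ as a subcoalgebra. The action of $G$ on $D^*$ makes it a locally finite $T$-module Hopf algebra. With $N$ acting trivially on $T$, we obtain an abelian matched pair.

Algebra maps $N\to R$ correspond by restriction to the elements of $\GD(R)=\Reg(D,R)$. Hence $\cR(D)$ and $\cS(D)$ are identified with the subcomplexes of $\cR(N)$ and $\cS(N)$ formed by the cochains that are multiplicative in $N$. These are annihilated by $\pa_F$. So $\cR^{\ge1}(D)$ and $\cS^{\ge1}(D)$, shifted by one, are subcomplexes of the two complexes $\Tot K_0$. Compatible retractions are given by projecting to the column $p=1$ and restricting to $D$. This proves the statement about direct summands. It also shows that $\cQ(D)$, shifted by one, is up to quasi-isomorphism a direct summand of the cone, which gives the converse.
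\end{proof}

\subsection{Enveloping algebras}

Now let $k$ be algebraically closed of characteristic zero. Let $T=U\fg$, where $\fg$ is a finite dimensional Lie algebra with Levi subalgebra $\fs$. Then $T^\circ$ is the directed union of the coordinate rings of the connected algebraic groups $G_V$, where $G_V$ is the algebraic hull of $\fg$ in a faithful finite dimensional representation $V$. The following lemma is classical in substance (see [Hoc]).

\begin{Lemma}\label{dual}
$H^*(\fg,T^\circ)\cong H^*(\fs,k)$.
\end{Lemma}

\begin{proof}
The ideal $\fn=[\fg,\operatorname{rad}\fg]$ acts nilpotently on every $V$, so $\exp\fn$ is a normal unipotent subgroup of $G_V$. The quotient is affine, and torsors under a unipotent group over an affine variety are trivial. Hence $\cO(G_V)$ is, as an $\fn$-module, a direct sum of copies of $\cO(\exp\fn)$. The groups $H^q(\fn,\cO(\exp\fn))$ are the de Rham cohomology groups of an affine space. So $H^q(\fn,T^\circ)=0$ for $q>0$, while $H^0(\fn,T^\circ)=U(\fg/\fn)^\circ$.

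By the Hochschild--Serre spectral sequence we may replace $\fg$ by $\fg/\fn=\fs\times k^r$. By the K\"unneth formula we may treat the factors separately. The module $(U\fs)^\circ$ is the sum of $k$ and nontrivial simple modules, and the latter have no cohomology. On $k[t]^\circ$ the element $t$ acts surjectively, with kernel $k$.
\end{proof}

\begin{Theorem}\label{lie}
For $n\ge2$ the following are equivalent.
\begin{enumerate}
\item $c^i$ is bijective for all $i\le n$ and all $N$.
\item $c^i$ is surjective for $2\le i\le n$ when $N=k\mathbb Z$ with trivial actions.
\item $H^i(\fg,k)=0$ for $2\le i\le n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Rosenlicht's lemma [Sa, Lemme 6.5], every unit of $(T^\circ)^q$ is a scalar multiple of a character of $G^q$. So the normalization of $\cR(k)$ is zero in degrees $\ge2$. In degrees $0$ and $1$, both $\cR(k)$ and $\cS(k)$ have cohomology $k^\times$ and the group of characters of $T$. For $i\ge2$ we have $H^i(\cS(k))\cong H^i(\fg,k)$ [Sw]. The last part of Theorem \ref{good} now shows that (2) implies (3). Clearly (1) implies (2).

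Assume (3). We show that $T$ is $n$-good. Derivations annihilate idempotents and preserve the nilradical. So we may assume that $D^*=k\oplus\fm$ is local, with $\fm$ stable under $\fg$. The logarithm splits $\cQ(D)$ into $\cQ(k)$ and the cone of the map of standard complexes that induces
\begin{equation}\label{rat}
H^q(G,\fm)\to H^q(\fg,\fm).
\end{equation}
The summand $\cQ(k)$ is acyclic in degrees $\le n$ by the first paragraph.

We have $H^1(\fs,k)=H^2(\fs,k)=0$. If $n\ge3$, then $\fs=0$, for otherwise $H^3(\fs,k)$ would be a nonzero direct summand of $H^3(\fg,k)$. In either case Lemma \ref{dual} gives $H^q(\fg,T^\circ)=0$ for $1\le q\le n$. Resolve $\fm$ by direct sums of copies of $T^\circ$. The $\fg$-invariants of this resolution compute $H^*(G,\fm)$. Its hypercohomology spectral sequence shows that \eqref{rat} is bijective for $q\le n$ and injective for $q=n+1$. Thus $T$ is $n$-good, and Theorem \ref{good} gives (1).
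\end{proof}

\begin{Example}
For the two dimensional non-abelian Lie algebra, all $c^i$ are bijective for all $N$, although $T$ is infinite dimensional.

For $r\ge2$ let $\fg=k^r\rtimes k$, with $k$ acting by $\operatorname{diag}(1,\ldots,1,1-r)$. Then $H^i(\fg,k)\ne0$ exactly for $i=0,1,r,r+1$. So $c^i$ is bijective for all $N$ when $i<r$, but $c^r$ is not surjective for $N=k\mathbb Z$.
\end{Example}

\section{Extensions by coordinate rings of algebraic groups}

In this section $k$ is algebraically closed and $A=\cO(G)$ is finitely generated.

\subsection{Extensions of a group algebra}

Let $G$ be smooth and connected, with character group $G^\vee$, and let $\Lambda$ be any group. Since $G$ must act trivially on $\Lambda$, a Singer pair $(k\Lambda,A)$ is an action of $\Lambda$ on $G$ by automorphisms.

\begin{Theorem}
We have $\Opext(k\Lambda,A)\cong H^2(\Lambda,G^\vee)$, and there is an exact sequence
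$$0\to H^2(\Lambda,G^\vee)\to\Ext(k\Lambda,A)\to Z^1(\Lambda,\Pic G)\to H^3(\Lambda,G^\vee).$$
In particular, all extensions of cocommutative Hopf algebras by $A$ are cleft if and only if $\Pic G=0$.
\end{Theorem}

\begin{proof}
Since $G$ is a smooth rational variety, we have $\cO(G^q)^\times=k^\times\times(G^\vee)^q$ and $\Pic(G^q)=(\Pic G)^q$ [Sa, Lemmes 6.5 and 6.6]. After normalization in $q$, the complexes $K_0$ for $\Gm$ and $\Pi$ are therefore concentrated in the row $q=1$. There they are the complexes $\Map(\Lambda^p,G^\vee)$ and $\Map(\Lambda^p,\Pic G)$, $p\ge1$. Now apply Theorem \ref{main}(2).

For $\Lambda=\mathbb Z$ acting trivially we get $\Opext=0$ and $\Ext\cong\Pic G$. Together with Corollary \ref{cleft}, this proves the last statement.
\end{proof}

\begin{Example}
If $G$ is semisimple, then $\Ext(k\Lambda,A)\cong Z^1(\Lambda,\Pic G)$, and only the split extension is cleft. For $G=PGL_n$ and $\Lambda=\mathbb Z/n$ acting trivially, this group is cyclic of order $n$, generated by $\cO(SL_n)$.
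\end{Example}

\subsection{Extensions of an enveloping algebra}

Let $\operatorname{char}k=0$ and $B=U\ff$, where $\ff$ is a Lie algebra of any dimension. Let $\fg$ be the Lie algebra of $G$ and $\fd=\ff\bowtie\fg$ that of $\Gamma$. Choose a Levi decomposition $G=L\ltimes G_u$.

An $(\fd,L)$-module is a $\fd$-module with a compatible rational action of $L$. The groups $H^*(\fd,L)=\Ext^*_{(\fd,L)}(k,k)$ are computed by the relative Chevalley--Eilenberg complex $\Hom_L(\bigwedge^*(\fd/\operatorname{Lie}L),k)$. The next result is a counterpart, for an arbitrary algebraic group and in all degrees, of Masuoka's sequence for $(U\ff,(U\fg)^\circ)$ [Ma1].

\begin{Theorem}
We have $\Ext(U\ff,A)\cong H^2(U\ff,A)$, and for $n\ge1$ there is a long exact sequence
$$\cdots\to H^n(\fd,L)\to H^n(\ff,k)\oplus H^n(\fg,L)\to H^n(U\ff,A)\to H^{n+1}(\fd,L)\to\cdots.$$
\end{Theorem}

\begin{proof}
The first statement follows from Corollary \ref{cleft}. Since $B$ is connected, the logarithm identifies the normalized complexes $K_0$ for $\Gm$ and for $\Ga$. By Proposition \ref{kac}, it remains to show that $H^*(\Gamma,\Ga)\cong H^*(\fd,L)$, compatibly with restriction to $F$ and $G$.

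The representations of $\Gamma$ form the category ${}_B\mathcal V^A$ of [GM, Section 1.2]. It is a full subcategory of the $(\fd,L)$-modules. In it, $k$ has the standard resolutions $X_p=B^{p+1}$ and $Y^q=A^{q+1}$, and for $M=\Ga$
$$K^{p,q}=\Hom(B^p,A^q)=\Hom_\Gamma(X_p,Y^q)$$
[GM, Sections 1.3 and 1.4]. Here $Y^q$ is cofree over $G$. By the Poincar\'e--Birkhoff--Witt theorem, $X_p=U\fd\ot_{U\fg}V_p$ for the rational $G$-module $V_p=B^p$. Hence
$$\Ext^i_{(\fd,L)}(X_p,Y^q)=\Ext^i_{(\fg,L)}(V_p,Y^q).$$

For a finite dimensional $G$-module $V$ we have
$$\Ext^i_{(\fg,L)}(V,Y^q)=H^i(\operatorname{Lie}G_u,V^*\ot Y^q)^L .$$
This vanishes for $i>0$, since $V^*\ot Y^q$ is a direct sum of copies of $\cO(G_u)$ as a $G_u$-module. The transfinite induction in the proof of Theorem \ref{good}, applied to the relative Chevalley--Eilenberg complex, extends the vanishing to all rational $V$.

Therefore $\Tot K$ computes $\Ext^*_{(\fd,L)}(k,k)$. The resolutions are natural in the pair $(B,A)$, so this identification commutes with the two restrictions.
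\end{proof}

\begin{Example}
Let $G$ be a Borel subgroup of a connected semisimple group with Lie algebra $\fd$, and let $\ff$ be the opposite nilradical. The big cell makes $(U\ff,\cO(G))$ a Singer pair, and $L$ is a maximal torus. The group $H^3(\fd,L)$ is the third cohomology group of the flag variety, so it is zero. For reasons of weight, $H^2(\fg,L)=0$ and the restriction $H^2(\fd,L)\to H^2(\ff,k)$ vanishes. Hence $\Ext(U\ff,\cO(G))\cong H^2(\ff,k)$.
\end{Example}

\end{document}
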